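\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\by}{{\mathbf{Y}}}
\newcommand{\bz}{{\mathbf{Z}}}
\newcommand{\bw}{{\mathbf{W}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\uas}{$\omega$-almost surely}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of virtual splitting]{Groups with many homomorphisms into a mapping class group. A short proof of virtual splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behrstock, Dru\c{t}u and Sapir proved that a finitely presented group virtually splits whenever its homomorphisms to some mapping class group fall into infinitely many conjugacy classes. We give a short proof, valid for all finitely generated groups. It works directly with subsurface projections, and uses neither asymptotic cones of the mapping class group nor quasi-trees of curve graphs.
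\end{abstract}

\maketitle

The purpose of this note is to deduce the following theorem directly from the standard properties of curve graphs. Here $S$ is a compact connected orientable surface. A group \emph{splits} if it acts on a simplicial tree without a global fixed point, and it \emph{virtually splits} if some subgroup of finite index splits.

\begin{theorem}\label{main}
Let $\Gamma$ be a finitely generated group. If there are infinitely many conjugacy classes of homomorphisms $\Gamma\to\MCG(S)$, then $\Gamma$ virtually splits.
\end{theorem}

For finitely presented $\Gamma$ this is the main theorem of Behrstock, Dru\c{t}u and Sapir \cite{Add}. As reported there, Groves announced that result and stronger versions of it, so we claim no priority for the statement; we have not seen his argument.

The proof in \cite{Add} rests on the median structure of the asymptotic cones of $\MCG(S)$ and on the theorem that the limit action of $\Gamma$ has unbounded orbits, both from \cite{BDS}. It embeds the cone in a finite product of $\R$-trees, and controls stabilizers in these trees using hierarchy paths. The embedding can also be obtained from the quasi-trees of curve graphs of Bestvina, Bromberg and Fujiwara \cite{BBF}. Delzant \cite{Del} takes this route to an action on an $\R$-tree, again quoting \cite{BDS} for the unboundedness of orbits. Such an action does not by itself make a finitely generated group split \cite{Min}.

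The easy case is that of homomorphisms which diverge in the curve graph of one invariant subsurface. There the classical argument for hyperbolic groups applies, as in the work of Groves and Hull \cite{GH}; we include it as Lemma~\ref{stab}. Our contribution is Theorem~\ref{reduction}, which reduces everything to this case. The reduction involves no rescaling. It records only whether two sequences of projections stay a bounded distance apart, and this turns Behrstock's inequality into an exact statement. The subsurfaces of largest complexity in which the base point is moved then define \emph{simplicial} trees. If the orbits in these trees are bounded, there is an outermost such subsurface. Either we are in the easy case for this subsurface, or a change of base point eliminates its orbit.

\medskip

We allow mapping classes to reverse orientation and to permute boundary components, and isotopies to move the boundary; for other conventions see Remark~\ref{conventions}. The complexity of a surface of genus $g$ with $b$ boundary components is $\xi=3g+b-3$.

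\begin{remark}\label{low}
If $\xi(S)\le1$ then $\MCG(S)$ is finitely generated and virtually free (possibly finite), so it has finitely many conjugacy classes of finite subgroups. A group which does not virtually split has finite image in it. This proves Theorem~\ref{main} for such surfaces, and we assume from now on that $\xi(S)\geq2$.
\end{remark}

Curves are simple, closed, essential and non-peripheral. A \emph{domain} is either an essential connected subsurface $Y\subseteq S$ with $\xi(Y)\geq1$, or an annulus about a curve, for which we set $\xi(Y)=0$. Curves and domains are taken up to isotopy. We write $\partial Y$ for the multicurve formed by the boundary components of $Y$ that are not peripheral in $S$. A multicurve \emph{cuts} $Y$ if it cannot be isotoped off $Y$. Domains $Y,W$ \emph{overlap} if $\partial Y$ cuts $W$ and $\partial W$ cuts $Y$. If only the first condition holds, then $Y$ lies in $W$ and $\xi(Y)<\xi(W)$, and we write $Y\sqsubset W$. If neither holds, then $Y$ and $W$ are equal or disjoint.

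Like \cite{Add}, we need the following fact. We include a proof, which uses conjugacy separability in the manner of Grossman \cite{Gro}.

\begin{proposition}[Bestvina, Bromberg, Fujiwara \cite{BBF}]\label{colour}
There is a normal subgroup $G_0$ of finite index in $\MCG(S)$ such that, for all $g\in G_0$ and all domains $Y$, the domains $gY$ and $Y$ are equal or overlap.
\end{proposition}

\begin{proof}
Consider the pairs of distinct oriented curves with intersection number zero, including a curve paired with its reverse. They form finitely many $\MCG(S)$-orbits, and each pair gives two distinct conjugacy classes of $\pi_1(S)$. Non-conjugate elements of a free group or a surface group remain non-conjugate in some finite quotient (\cite[Proposition I.4.8]{LS}, \cite{Ste}). Hence there is a finite quotient $Q$ of $\pi_1(S)$, with characteristic kernel, in which all these pairs remain non-conjugate. Let $G_0$ consist of the orientation-preserving mapping classes that fix every conjugacy class of $Q$.

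If $g\in G_0$ and $gY$ does not overlap $Y$, then $g\partial Y$ does not cross $\partial Y$. So $g$ fixes each component of $\partial Y$ with its orientation, and therefore preserves its sides. Thus $gY=Y$.
\end{proof}

Let $\CC(Y)$ be the curve graph of a domain $Y$. It is hyperbolic \cite{MM1}, and it is quasi-isometric to $\Z$ if $Y$ is an annulus \cite[\S2.4]{MM2}. In all cases the mapping classes supported in $Y$ act coboundedly on it. A \emph{marking} means a complete clean marking of $S$ in the sense of \cite[\S2.5]{MM2}; a marking cuts every domain. There are finitely many $\MCG(S)$-orbits of markings and of domains. A marking or multicurve $x$ which cuts $Y$ has a non-empty projection $\pi_Y(x)\subset\CC(Y)$, defined equivariantly. Let $\dist_Y(x,y)$ be the diameter of $\pi_Y(x)\cup\pi_Y(y)$. The remaining facts that we use about curve graphs are these.

\begin{theorem}[Masur--Minsky, Behrstock, Bowditch]\label{facts}
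There is a constant $M=M(S)$ such that the following hold.
\begin{enumerate}
\item Every projection $\pi_Y(x)$ has diameter at most $M$.
\item If $Y$ and $Z$ overlap and $x$ is a marking or multicurve cutting both, then $\dist_Y(x,\partial Z)\le M$ or $\dist_Z(x,\partial Y)\le M$.
\item If $Y\sqsubset W$ and $x,y$ are markings with $\dist_Y(x,y)>M$, then every geodesic in $\CC(W)$ from $\pi_W(x)$ to $\pi_W(y)$ has a vertex which does not cut $Y$.
\item Given a marking $\mu$ and a number $R$, only finitely many $g\in\MCG(S)$ satisfy $\dist_Y(\mu,g\mu)\le R$ for all $Y$.
\item If $\xi(Y)\geq2$, the action of $\MCG(Y)$ on $\CC(Y)$ is acylindrical: for every $\varepsilon$ there are $R,N$ such that, given two points at distance at least $R$, at most $N$ elements move both by at most $\varepsilon$.
\end{enumerate}
\end{theorem}

Part (1) is in \cite[\S2]{MM2}. Part (2) is \cite[Theorem 4.3]{Beh} (extend a multicurve to a marking). Part (3) is \cite[Theorem 3.1]{MM2}, given that $\pi_Y\circ\pi_W$ is uniformly close to $\pi_Y$ \cite[\S2]{BKMM}. Part (4) is the case of \cite[Theorem 6.12]{MM2} in which the sum is empty. Part (5) is \cite[Theorem 1.3]{Bow}; acylindricity is unaffected by passing to an overgroup of index two acting on the same graph.

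\medskip

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. From here to the end of the proof of Theorem~\ref{reduction}, domains $\by=(Y_n)^\omega$, markings $x=(x_n)^\omega$, curves and mapping classes are elements of the corresponding ultrapowers. A relation between them is said to hold if it holds \uas. The ultraproduct $\CC(\by)=\Pi\,\CC(Y_n)/\omega$ is a graph, in which $(u_n)^\omega$ and $(v_n)^\omega$ belong to the same connected component exactly when $\lim_\omega\dist(u_n,v_n)<\infty$.

By Theorem~\ref{facts}(1), a marking or multicurve $x$ which cuts $\by$ projects into a single component of $\CC(\by)$. We call this component the \emph{coordinate} $x_\by$, and abbreviate $(\partial\bz)_\by$ to $\bz_\by$. Coordinates are equivariant: $(gx)_{g\by}=g(x_\by)$. Two multicurves which cut $\by$ and do not cross each other have the same coordinate. Theorem~\ref{facts}(2) becomes
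\begin{equation}\label{B}
x_\by=\bz_\by\quad\text{or}\quad x_\bz=\by_\bz
\qquad\text{whenever $\by,\bz$ overlap and $x$ cuts both.}
\end{equation}
For markings $x,y$ put $\Delta(x,y)=\{\by : x_\by\neq y_\by\}$. Part (2) of the next lemma is a form of the large link argument of \cite{MM2}.

\begin{lemma}\label{finite}
Let $x,y$ be markings.
\begin{enumerate}
\item If $\by\in\Delta(x,y)$, $\bw\notin\Delta(x,y)$ and $\partial\by$ cuts $\bw$, then $x_\bw=\by_\bw$.
\item If all domains in $\Delta(x,y)$ have complexity at most $k$, then only finitely many of them have complexity $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\bw\notin\Delta(x,y)$, then geodesics from $\pi_{W_n}(x_n)$ to $\pi_{W_n}(y_n)$ have constant length \uas. Their vertices define a finite set $V(\bw)$ in the component $x_\bw$. By Theorem~\ref{facts}(3), for every $\by\in\Delta(x,y)$ with $\by\sqsubset\bw$, some curve $v\in V(\bw)$ does not cut $\by$.

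(1) If $\by\sqsubset\bw$, this curve gives $\by_\bw=v_\bw=x_\bw$. Otherwise $\by$ and $\bw$ overlap. One of $x_\by,y_\by$ differs from $\bw_\by$, so $x_\bw=y_\bw=\by_\bw$ by \eqref{B}.

(2) We show by induction on $\xi(\bw)$ that only finitely many $\by\in\Delta(x,y)$ of complexity $k$ satisfy $\by\sqsubseteq\bw$; the statement is the case $\bw=S$. If $\xi(\bw)\le k$ there is at most one. If $\xi(\bw)>k$ then $\bw\notin\Delta(x,y)$. So each such $\by$ satisfies $\by\sqsubseteq\bw'$, where $\bw'$ is the annulus about some $v\in V(\bw)$ or a component of $\bw\setminus v$. There are finitely many such domains $\bw'$, and all have smaller complexity than $\bw$.
\end{proof}

The following lemma changes one coordinate of a marking. It is an elementary substitute for the product regions of \cite{BKMM}.

\begin{lemma}\label{move}
Let $x$ be a marking and $\bz$ a domain of complexity $k$. Suppose that $x_\bw=\bz_\bw$ for every $\bw$ of complexity at least $k$ which is cut by $\partial\bz$. Then for each component $p$ of $\CC(\bz)$ there is a marking $y$ such that $y_\bz=p$, and $y_\bw=x_\bw$ for all $\bw\neq\bz$ of complexity at least $k$.
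\end{lemma}

\begin{proof}
By coboundedness, the mapping classes supported in $\bz$ permute the components of $\CC(\bz)$ transitively. Choose one of them, $h$, with $h(x_\bz)=p$, and put $y=hx$. Let $\bw\neq\bz$ have complexity at least $k$. If $\partial\bz$ cuts $\bw$, then it also cuts $h^{-1}\bw$, and
$$y_\bw=h(x_{h^{-1}\bw})=h(\bz_{h^{-1}\bw})=\bz_\bw=x_\bw .$$

Otherwise $\bw$ is disjoint from $\bz$. Then every component of $\CC(\bw)$ is the coordinate of a curve disjoint from $\bz$. This is clear unless $\bw$ is an annulus. In that case $\bz$ is also an annulus, and we take a curve which misses $\bz$ and cuts $\bw$, and twist it about $\bw$. Since $h$ fixes $\bw$ and all curves disjoint from $\bz$, we get $y_\bw=h(x_\bw)=x_\bw$.
\end{proof}

A sequence of homomorphisms $\phi_n\colon\Gamma\to\MCG(S)$ makes $\Gamma$ act on all the ultrapowers, by $\gamma(x_n)^\omega=(\phi_n(\gamma)x_n)^\omega$.

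We shall use the tree dual to a nested family of walls (\cite{Dun}; see \cite{CN} for this language). A \emph{wall} in a set $O$ is a partition of $O$ into two non-empty sides. Suppose that a group acts on $O$ and preserves a set of walls, that any two points are separated by finitely many of these walls, and that any two of these walls have a pair of disjoint sides. Then $O$ maps equivariantly to the vertices of a simplicial tree, so that the distance between the images of two points is the number of walls separating them.

\begin{theorem}\label{reduction}
Let $\Gamma$ be a finitely generated group which does not virtually split, and let $\phi_n\colon\Gamma\to\MCG(S)$ be pairwise non-conjugate. Then there is a domain $\by$ whose stabilizer has finite index in $\Gamma$ and preserves no component of $\CC(\by)$.
\end{theorem}

\begin{proof}
Fix a finite generating set $\Sigma$ of $\Gamma$. Call a domain $\by$ \emph{active} for a marking $x$ if the function $a\mapsto a_\by$ is not constant on the orbit $\Gamma x$. The set of active domains is $\Gamma\cdot\bigcup_{s\in\Sigma}\Delta(x,sx)$.

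Every marking $x$ has an active domain. Otherwise $\sup_Y\dist_Y(x_n,\phi_n(s)x_n)$ has finite $\omega$-limit for each $s\in\Sigma$, since any sequence of domains along which these distances diverge defines an element of $\Delta(x,sx)$. Write $x_n=g_n\mu$ \uas, with $\mu$ independent of $n$. By Theorem~\ref{facts}(4), infinitely many of the homomorphisms $g_n^{-1}\phi_ng_n$ then coincide, a contradiction.

Let $k$ be the largest complexity of an active domain for $x$, and let $\cA$ be the set of active domains of complexity $k$. By Lemma~\ref{finite}(2), the number $m$ of $\Gamma$-orbits in $\cA$ is finite. \emph{Choose $x$ so that $(k,m)$ is lexicographically minimal.}

Let $\Gamma_0$ be the finite index subgroup of those $\gamma\in\Gamma$ for which $\phi_n(\gamma)\in G_0$ \uas. Then $\cA$ is a finite union of $\Gamma_0$-orbits, and by Proposition~\ref{colour} distinct domains in the same $\Gamma_0$-orbit overlap.

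\medskip

\emph{Step 1.}\quad We show that $|\Delta(x,a)\cap\cA|$ is bounded independently of $a\in\Gamma x$.

It suffices to bound $|\Delta(x,a)\cap\cB|$ for each $\Gamma_0$-orbit $\cB\subseteq\cA$. Consider the walls in $\Gamma x$ with sides $\{a: a_\by=p\}$ and $\{a: a_\by\neq p\}$, where $\by\in\cB$ and $p$ is a component of $\CC(\by)$. By Lemma~\ref{finite}(2), only finitely many of them separate two given points. Two walls defined by the same domain clearly have disjoint sides. Given walls defined by $\by\neq\bz$, the first has a side on which $a_\by\neq\bz_\by$, and the second has a side on which $a_\bz\neq\by_\bz$. These sides are disjoint by \eqref{B}.

So $\Gamma_0$ acts on the dual tree, and its orbits there are bounded because $\Gamma_0$ does not split. As $\Gamma x$ is a finite union of $\Gamma_0$-orbits, the number of walls separating $x$ from $a$ is bounded. Every domain in $\Delta(x,a)\cap\cB$ defines such a wall. Finally, each wall separates some pair $\gamma x,\gamma sx$ with $s\in\Sigma$, so it is defined by at most $\max_{s\in\Sigma}|\Delta(x,sx)\cap\cA|$ domains. The bound follows.

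\medskip

\emph{Step 2.}\quad We find $\by\in\cA$ such that $\bz_\by=x_\by$ for every $\bz\in\cA$ overlapping $\by$.

We use the usual order on overlapping domains (compare \cite{BKMM,BBF}). For $\bw,\by\in\cA$, write $\bw\prec\by$ if they overlap and $\by_\bw\neq x_\bw$. By \eqref{B} this implies $\bw_\by=x_\by$. Suppose that $\bw\prec\by\prec\bz$. Then $\bw_\by=x_\by\neq\bz_\by$, so $\partial\bw$ crosses $\partial\bz$, and $\bw$ overlaps $\bz$. Applying \eqref{B} to the multicurve $\partial\bz$ and the domains $\bw,\by$ gives $\bz_\bw=\by_\bw\neq x_\bw$, that is, $\bw\prec\bz$. Thus $\prec$ is a strict partial order.

Given $\by\in\cA$, choose $a\in\Gamma x$ with $a_\by\neq x_\by$. If $\bw\prec\by$ then $a_\by\neq\bw_\by$, so $a_\bw=\by_\bw\neq x_\bw$. Hence all predecessors of $\by$ lie in $\Delta(x,a)\cap\cA$. By Step~1 chains have bounded length, so there is a maximal element $\by$. It has the required property.

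\medskip

\emph{Step 3.}\quad Let $H$ be the stabilizer of this $\by$ in $\Gamma$. We claim that there is no $H$-invariant component $p$ of $\CC(\by)$ such that $\bw_\by=p$ for all $\bw\in\cA$ overlapping $\by$.

The claim implies the theorem. Indeed, $H$ permutes the domains of $\cA$ which overlap $\by$. If there were any, then $p=x_\by$ would be $H$-invariant by Step~2, and would contradict the claim. So there are none. Therefore $\Gamma_0\le H$, and the claim says that $H$ preserves no component of $\CC(\by)$.

Suppose then that $p$ exists. For $\bz=\gamma\by$ put $p_\bz=\gamma p$. This is well defined, and $\bw_\bz=p_\bz$ for all $\bw\in\cA$ overlapping $\bz$. Let
$$F=\{\bz\in\Gamma\by : x_\bz\neq p_\bz\}.$$
Every $\bz\in F$ satisfies the hypothesis of Lemma~\ref{move}. To see this, let $\bw$ be cut by $\partial\bz$ and have complexity at least $k$. If $\bw$ is active, then it lies in $\cA$ and overlaps $\bz$; since $x_\bz\neq p_\bz=\bw_\bz$, we get $x_\bw=\bz_\bw$ from \eqref{B}. If $\bw$ is not active, the same equality follows from Lemma~\ref{finite}(1), applied to $x$ and any $a\in\Gamma x$ with $a_\bz\neq x_\bz$.

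In particular no two domains $\bz,\bw\in F$ overlap, for otherwise $x_\bw=\bz_\bw=p_\bw$. Having equal complexity, the domains in $F$ are pairwise disjoint, so $F$ is finite. Apply Lemma~\ref{move} to them one after another; by disjointness, each application preserves the hypothesis for the others. We obtain a marking $y$ such that
$$y_\bz=p_\bz\ \text{ for }\bz\in\Gamma\by,\qquad
y_\bw=x_\bw\ \text{ for }\bw\notin\Gamma\by\text{ with }\xi(\bw)\geq k.$$
By equivariance the same equalities hold with $\gamma y,\gamma x$ in place of $y,x$, for all $\gamma\in\Gamma$. So the active domains for $y$ of complexity at least $k$ are exactly those in $\cA\setminus\Gamma\by$. This contradicts the minimality of $(k,m)$.
\end{proof}

It remains to deal with a single curve graph. Here, as in \cite{Add}, a splitting is supplied by Rips theory.

\begin{defn}
Let a group $L$ act on an $\R$-tree, and write $L_I$ for the pointwise stabilizer of a (non-degenerate) arc $I$. The arc $I$ is \emph{stable} if $L_J=L_I$ for all arcs $J\subseteq I$.
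\end{defn}

\begin{theorem}[Guirardel, {\cite[Corollary 5.2]{Gui}}]\label{rips}
Let a finitely generated group $L$ act minimally and without a global fixed point on an $\R$-tree $T$. Suppose that the stabilizers of unstable arcs are finite of bounded order. Then either $T$ is a line or $L$ splits.
\end{theorem}

The hypotheses in \cite{Gui} are weaker: the stabilizers of a decreasing sequence of arcs with lengths tending to zero must be eventually constant, and the stabilizer of an unstable arc must be finitely generated and not properly contained in a conjugate of itself. For finitely presented $\Gamma$, the theorem of Bestvina and Feighn \cite[Theorem 9.5]{BF} used in \cite{Add} would serve equally well below.

Let a group $K$ act on a graph $C$ with $\delta$-slim triangles, $\delta>0$. Let $H$ be generated by a finite set $\Sigma$, and let $\psi_n\colon H\to K$ be homomorphisms. Suppose that
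\begin{equation}\label{diverge}
\lim\nolimits_\omega\lambda_n=\infty,\qquad\text{where }\ \lambda_n=\min_v\,\max_{s\in\Sigma}\,\dist(v,\psi_n(s)v)
\end{equation}
and $v$ ranges over the vertices of $C$. Following Bestvina and Paulin \cite{Bes,Pau}, let $T$ be the ultralimit of the spaces $(C,\dist/\lambda_n)$ based at minimizing vertices. It is an $\R$-tree, on which the group $L=H/\{h:\psi_n(h)=1\text{ \uas}\}$ acts. By the choice of $\lambda_n$ there is no global fixed point. The next lemma is well known; compare \cite{RS}, \cite[Lemma 2.35]{DS} and \cite[\S4]{GH}.

\begin{lemma}\label{stab}
Suppose that $K$ acts acylindrically on $C$, with constant $N$ for $\varepsilon=40\delta$. Then every arc $I\subset T$ with $|L_I|>N^2$ is stable.
\end{lemma}

\begin{proof}
For $g\in L$ write $g_n$ for the image under $\psi_n$ of a lift of $g$. All estimates hold \uas. Represent an arc $[p,q]$ of $T$ by unit speed geodesics $\sigma_n$ from $p_n$ to $q_n$. Call a sequence $(u_n)$ \emph{interior} if $\sigma_n(u_n)$ converges to an interior point of $[p,q]$. If $g$ fixes $p$ and $q$, there are numbers $t_n=o(\lambda_n)$ such that
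\begin{equation}\label{shift}
\dist\big(g_n\sigma_n(u_n),\sigma_n(u_n+t_n)\big)\le10\delta\quad\text{for every interior }(u_n).
\end{equation}
Indeed, quadrilaterals are $2\delta$-slim, so for a single interior sequence this holds with $2\delta$ in place of $10\delta$. Since $g_n$ is an isometry, the shifts $t_n$ so obtained for two sequences with distinct limit points differ by at most $4\delta$. Hence any two differ by at most $8\delta$.

By \eqref{shift}, a commutator of two elements of $L_{[p,q]}$ moves $\sigma_n(u_n)$ by at most $40\delta$ for every interior sequence. Applying acylindricity to two sequences with distinct limit points, we see that \emph{an arc stabilizer has at most $N$ commutators}.

Suppose that $g$ also fixes a point $r=\lim_\omega r_n$, and that $p,q,r$ span a tripod. Choose $c_n=\sigma_n(u_n)$ within $\delta$ of all sides of a triangle $p_nq_nr_n$ with side $\sigma_n$. It converges to the center of the tripod. By slimness of quadrilaterals, $g_nc_n$ is within $3\delta$ of all three sides. The distance from $p_n$ to any point with this property is within $6\delta$ of the Gromov product $(q_n\cdot r_n)_{p_n}$. So \eqref{shift} gives $|t_n|\le22\delta$, and $g_n$ moves the points of every interior sequence by at most $32\delta$. Thus \emph{at most $N$ elements fix a tripod pointwise}.

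Now let $|L_I|>N^2$, let $J\subseteq I$ be an arc, and let $g\in L_J$. There are at most $N$ commutators $[g,z]$ with $z\in L_I$. So the centralizer of $g$ in $L_I$ has index at most $N$, and hence has more than $N$ elements. It fixes $I\cup gI$ pointwise, so this set contains no tripod. Let $p$ be an endpoint of $I$, and let $r$ be the endpoint of $J$ farther from $p$. The arcs $[r,p]$ and $[r,gp]$ have the same length and both begin with $J$. As they do not form a tripod, $gp=p$. Therefore $g\in L_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi_n\colon\Gamma\to\MCG(S)$ be pairwise non-conjugate, and suppose that $\Gamma$ does not virtually split. Let $\by=(Y_n)^\omega$ be given by Theorem~\ref{reduction}, with stabilizer $H$. Having finite index, $H$ is finitely generated and does not virtually split. After conjugating the $\phi_n$ we may assume that, \uas, $Y_n$ is a fixed domain $Y$ of $S$ and $\phi_n(H)$ preserves $Y$. The resulting actions of $H$ on $C=\CC(Y)$ satisfy \eqref{diverge}, since otherwise the minimizing vertices would define an $H$-invariant component of $\CC(\by)$.

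If $\xi(Y)=1$, this contradicts Remark~\ref{low}, by which there are only finitely many conjugacy classes of homomorphisms $H\to\MCG(Y)$. Otherwise, consider the minimal $H$-invariant subtree of the limit tree $T$. If it is a line, as it must be when $Y$ is an annulus, then a subgroup of index at most two in $H$ acts non-trivially by translations. This subgroup maps onto $\Z$, so it splits. If it is not a line, then $\xi(Y)\geq2$, and Lemma~\ref{stab} applies with $K=\MCG(Y)$ by Theorem~\ref{facts}(5). By Theorem~\ref{rips} the quotient $L$ of $H$ splits, hence so does $H$. Both cases are contradictions.
\end{proof}

\begin{remark}\label{conventions}
Theorem~\ref{main} passes to any finite index subgroup of $\MCG(S)$, since a conjugacy class of homomorphisms breaks into finitely many classes under such a subgroup. It also holds if the boundary is fixed pointwise. That group is a central extension of a finite index subgroup of $\MCG(S)$ by a free abelian group. Two distinct lifts of one homomorphism differ by a non-trivial homomorphism from $\Gamma$ to the kernel, and then $\Gamma$ maps onto $\Z$.
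\end{remark}

\begin{thebibliography}{BKMM}

\bibitem[Beh]{Beh} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006), 1523--1578.

\bibitem[BDS1]{BDS} J. Behrstock, C. Dru\c{t}u, M. Sapir, \emph{Median structures on asymptotic cones and homomorphisms into mapping class groups}, Proc. London Math. Soc. (3) \textbf{102} (2011), 503--554.

\bibitem[BDS2]{Add} J. Behrstock, C. Dru\c{t}u, M. Sapir, \emph{Homomorphisms into mapping class groups. An addendum}, arXiv:1005.5056.

\bibitem[BKMM]{BKMM} J. Behrstock, B. Kleiner, Y. Minsky, L. Mosher, \emph{Geometry and rigidity of mapping class groups}, Geom. Topol. \textbf{16} (2012), 781--888.

\bibitem[Bes]{Bes} M. Bestvina, \emph{Degenerations of the hyperbolic space}, Duke Math. J. \textbf{56} (1988), 143--161.

\bibitem[BBF]{BBF} M. Bestvina, K. Bromberg, K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES \textbf{122} (2015), 1--64.

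\bibitem[BF]{BF} M. Bestvina, M. Feighn, \emph{Stable actions of groups on real trees}, Invent. Math. \textbf{121} (1995), 287--321.

\bibitem[Bow]{Bow} B. Bowditch, \emph{Tight geodesics in the curve complex}, Invent. Math. \textbf{171} (2008), 281--300.

\bibitem[CN]{CN} I. Chatterji, G. Niblo, \emph{From wall spaces to CAT(0) cube complexes}, Internat. J. Algebra Comput. \textbf{15} (2005), 875--885.

\bibitem[Del]{Del} T. Delzant, \emph{A finiteness property on monodromies of holomorphic families}, arXiv:1402.4384.

\bibitem[DS]{DS} C. Dru\c{t}u, M. Sapir, \emph{Groups acting on tree-graded spaces and splittings of relatively hyperbolic groups}, Adv. Math. \textbf{217} (2008), 1313--1367.

\bibitem[Dun]{Dun} M. J. Dunwoody, \emph{Accessibility and groups of cohomological dimension one}, Proc. London Math. Soc. (3) \textbf{38} (1979), 193--215.

\bibitem[Gro]{Gro} E. Grossman, \emph{On the residual finiteness of certain mapping class groups}, J. London Math. Soc. (2) \textbf{9} (1974), 160--164.

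\bibitem[GH]{GH} D. Groves, M. Hull, \emph{Homomorphisms to acylindrically hyperbolic groups I: Equationally noetherian groups and families}, Trans. Amer. Math. Soc. \textbf{372} (2019), 7141--7190.

\bibitem[Gui]{Gui} V. Guirardel, \emph{Actions of finitely generated groups on $\R$-trees}, Ann. Inst. Fourier \textbf{58} (2008), 159--211.

\bibitem[LS]{LS} R. Lyndon, P. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[MM1]{MM1} H. Masur, Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem[MM2]{MM2} H. Masur, Y. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000), 902--974.

\bibitem[Min]{Min} A. Minasyan, \emph{New examples of groups acting on real trees}, J. Topol. \textbf{9} (2016), 192--214.

\bibitem[Pau]{Pau} F. Paulin, \emph{Topologie de Gromov \'equivariante, structures hyperboliques et arbres r\'eels}, Invent. Math. \textbf{94} (1988), 53--80.

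\bibitem[RS]{RS} E. Rips, Z. Sela, \emph{Structure and rigidity in hyperbolic groups I}, Geom. Funct. Anal. \textbf{4} (1994), 337--371.

\bibitem[Ste]{Ste} P. Stebe, \emph{Conjugacy separability of certain Fuchsian groups}, Trans. Amer. Math. Soc. \textbf{163} (1972), 173--188.

\end{thebibliography}

\end{document}
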